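\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\Bl}{\mathbb B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\D}{\dot\Delta}
\newcommand{\tL}{\widetilde L}
\newcommand{\dd}{\mathfrak d}
\allowdisplaybreaks

\begin{document}
\title[Sharp kinetic regularity for a fluid--particle system]
{Global existence and sharp kinetic regularity for the compressible
Navier--Stokes--Vlasov--Fokker--Planck system with critical fluid data}
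\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how rough the particle distribution may be in the compressible
Navier--Stokes--Vlasov--Fokker--Planck system when the fluid data lie in the
critical Besov spaces. In every dimension $d\ge2$, we prove existence and
uniqueness of global strong solutions near equilibrium when the kinetic
perturbation has spatial regularity $d/2-5/3$ at high frequencies. This is two
thirds of a derivative below the recent theorem of Li and Shou, and it covers
$L^2_{x,v}$ perturbations in dimension three. For $d\ge3$ the exponent is
optimal: below it, smooth and arbitrarily small data with nonnegative
distribution function produce norm inflation of the fluid density. The proof
replaces the usual Lipschitz bound on the velocity by an estimate of the drag
force along fluid trajectories.
\end{abstract}
\maketitle

\section{Introduction}

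Brownian particles suspended in a viscous barotropic gas are commonly modelled
by the Navier--Stokes--Vlasov--Fokker--Planck (NS--VFP) system
\begin{equation}\label{sys0}
\left\{\begin{aligned}
&\partial_t\rho+\dive(\rho u)=0,\\
&\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla P(\rho)
 =\cA u-\int_{\R^d}(u-v)F\,dv,\\
&\partial_tF+v\cdot\nabla_xF+\dive_v\big((u-v)F-\nabla_vF\big)=0,
\end{aligned}\right.
\end{equation}
where $x,v\in\R^d$ and $\cA:=\mu\Delta+(\mu+\lambda)\nabla\dive$. The gas has
density $\rho$ and velocity $u$, and $F\ge0$ is the phase-space density of the
particles. The pressure is smooth with $P'>0$, and we assume $\mu>0$ and
$\nu:=2\mu+\lambda>0$.

Weak solutions of \eqref{sys0} in bounded domains go back to Mellet and Vasseur
\cite{MV}. Smooth solutions near a Maxwellian were constructed by Goudon, He,
Moussa and Zhang \cite{GHMZ} for an incompressible fluid, by Chae, Kang and Lee
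\cite{CKL} for a compressible one, and by Duan and Liu \cite{DL} without
viscosity. A density-dependent drag is treated in \cite{LMW,LNW}. These works
use Sobolev spaces of rather high order.

Without particles, Danchin \cite{D00} obtained global solutions for small
$\rho_0-1\in\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2}_{2,1}$ and
$u_0\in\dot B^{d/2-1}_{2,1}$. The work closest to ours is that of Li and Shou
\cite{LS}, who extended this theorem to \eqref{sys0}. They place the kinetic
perturbation in $\dot B^{d/2-1}_{2,1}L^2_v$, at the same level as the velocity.
For an incompressible fluid on the torus, Dechicha and Hmidi \cite{DH} recently
allowed kinetic data in $L^2_vH_x^{\max\{0,s-1\}}$ when the velocity lies in a
subcritical space $H^s$, $s>d/2-1$. In that setting there is no density to be
transported.

The index $d/2-1$ for the particles is not forced by any scaling of
\eqref{sys0}, so one may ask for the true threshold. We show that the index can
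be lowered to $d/2-5/3$ for all $d\ge2$, with the same critical fluid data and
the same low-frequency hypothesis. For $d\ge3$ we show that it can be lowered no
further.

Section \ref{s2} contains the statements and an outline of the method. Global
existence and uniqueness are proved in Section \ref{s3}, and norm inflation in
Section \ref{s4}. Appendix \ref{aA} lists the estimates in Besov spaces that we
need, and Appendix \ref{aB} states the two results of \cite{LS} that we use.

\section{Main results}\label{s2}

Let $M(v):=(2\pi)^{-d/2}e^{-|v|^2/2}$ and write $\rho=1+\varrho$,
$F=M+M^{1/2}f$. As in \cite{LS}, we take $P'(1)=1$. Set
\[
a:=\int M^{1/2}f\,dv,\quad b:=\int vM^{1/2}f\,dv,\quad
D:=\frac v2+\nabla_v,\quad D^*:=\frac v2-\nabla_v,\quad
\cK:=v\cdot\nabla_x+D^*\cdot D.
\]
We call $a$ the density of $f$. In these variables \eqref{sys0} becomes
\begin{equation}\label{sys}
\left\{\begin{aligned}
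&\partial_t\rho+\dive(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)+(1-\cA)u+\nabla P(\rho)=b-au,\\
&\partial_tf+\cK f=u\cdot vM^{1/2}+u\cdot D^*f,
\end{aligned}\right.
\end{equation}
with data $(\varrho_0,u_0,f_0)$. All our spaces have the low-frequency index
$d/2-1$. We put
\begin{equation}\label{norm}
\|z\|_{B^\sigma}:=\sum_{j\le0}2^{j(d/2-1)}\|\D_jz\|_{L^2_x}
+\sum_{j\ge1}2^{j\sigma}\|\D_jz\|_{L^2_x},
\end{equation}
and define $\cB^\sigma$ in the same way with $L^2_{x,v}$ in place of $L^2_x$.
These spaces decrease as $\sigma$ increases. Note that
$B^{d/2-1}=\dot B^{d/2-1}_{2,1}$ and
$B^{d/2}=\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2}_{2,1}$. The threshold and the size
of the data are
\[
s_*:=\frac d2-\frac53,\qquad
\mathcal I_0:=\|\varrho_0\|_{B^{d/2}}+\|u_0\|_{B^{d/2-1}}+\|f_0\|_{\cB^{s_*}}.
\]
A \emph{strong solution} on $[0,T]$ is a distributional solution with
$\inf\rho>0$ and
\begin{gather*}
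\varrho\in C([0,T];B^{d/2}),\qquad
f\in C([0,T];\cB^{s_*}),\qquad D^*f\in L^2_T\cB^{s_*},\\
u\in C([0,T];B^{d/2-1})\cap\tL^2_TB^{d/2}\cap L^1_TB^{d/2+4/5},\qquad
\partial_tu\in L^1_TB^{d/2-1}.
\end{gather*}
It is \emph{regular} if moreover $F\ge0$, $u\in L^1_TB^{d/2+1}$,
$f\in L^\infty_T\cB^{d/2-1}$ and $D^*f\in L^2_T\cB^{d/2-1}$. Regular solutions
are those of \cite{LS}; see Appendix \ref{aB}.

\begin{theorem}\label{t1}
Let $d\ge2$. There are $\delta_0,C>0$, depending only on $d,\mu,\lambda,P$, with
the following property. If $\mathcal I_0\le\delta_0$ and $M+M^{1/2}f_0\ge0$ as a
distribution, then \eqref{sys} has a unique global strong solution. It satisfies
$F\ge0$, it is regular for $t\ge1$, and
\begin{equation}\label{main}
\sup_{t\ge0}\big(\|\varrho(t)\|_{B^{d/2}}+\|u(t)\|_{B^{d/2-1}}
+\|f(t)\|_{\cB^{s_*}}\big)
+\sup_{t\ge1}\|f(t)\|_{\cB^{d/2-1}}
+\|u\|_{L^1(1,\infty;\dot B^{d/2+1}_{2,1})}\le C\mathcal I_0 .
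\end{equation}
\end{theorem}

\begin{remark}
Theorem 2.1 of \cite{LS} requires $f_0$ to be small in $\cB^{d/2-1}$. For $d=3$
we have $s_*=-1/6$, so smallness of $f_0$ in $L^2_{x,v}$ is now enough. From
time $1$ on, our solution is one of theirs and satisfies all their dissipation
estimates.
\end{remark}

The second theorem shows that \eqref{main} is false, even for smooth data, when
$s_*$ is replaced by a smaller index.

\begin{theorem}\label{t2}
Let $d\ge3$ and $s<s_*$. For every $N\ge1$ there are Schwartz functions
$\varrho_0,u_0,f_0$ with $1+\varrho_0>0$, $M+M^{1/2}f_0\ge0$ and
\[
\|\varrho_0\|_{B^{d/2}}+\|u_0\|_{B^{d/2-1}}+\|f_0\|_{\cB^s}\le1/N,
\]
whose regular solution satisfies $\|\varrho(t)\|_{B^{d/2}}>N$ at some time
$t\le1/N$ of its lifespan.
\end{theorem}

\begin{remark}
We do not prove that $s_*=-2/3$ is optimal when $d=2$. In that dimension the
constraint $F_0\ge0$ gives our example too large a component at frequencies
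below the scale of concentration. The inviscid system, also studied in
\cite{LS}, is not considered here.
\end{remark}

Let us describe the method. Hypoellipticity removes structures of size $r$ from
$f$ in time $r^{2/3}$, so it gains $2/3$ of a derivative in $L^1_t$
(cf.\ \cite{Bo}). Hence $f(t_0)\in\cB^{d/2-1}$ at some positive time, after
which \cite{LS} applies. The problem is to get through the initial layer.

The obstacle is the force $au$. A critical velocity belongs to $L^2_tL^\infty_x$
but need not be bounded. Velocity averaging \cite{GLPS} gains half a derivative
for $a$ in $L^2_t$. This gives $au\in L^1_tB^{d/2-1}$, and with it the bound
$\nabla u\in L^1_tL^\infty_x$ on which the critical theory rests, only if
$f_0\in\cB^{d/2-3/2}$. To gain the last sixth of a derivative we give up that
bound. The point is that a fast fluid element does not stay near a concentration
of particles for long. We make this quantitative by counting the length of a
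trajectory inside space-time boxes (Lemma \ref{l3}). The resulting control of
$\nabla u$ along trajectories is enough to transport Besov regularity (Lemma
\ref{l5}). The divergence of $u$ is handled by correcting $\log\rho$ with
$(1-\nu\Delta)^{-1}a$, in the spirit of the effective flux of Hoff \cite{Ho} and
the effective velocity of Haspot \cite{Ha}. Uniqueness uses a logarithmic
interpolation, as in Danchin \cite{D05}.

For Theorem \ref{t2}, we aim beams of particles at a fluid element moving with
speed of order $r^{-1/3}$, so that they keep hitting it for a time $r^{2/3}$.
The drag then shears the flow at scale $r$ and stretches a small bump of
density. The principle that a large Lagrangian deformation inflates a critical
norm is due to Bourgain and Li \cite{BL}.

\section{Global existence}\label{s3}

In this section $0<T\le1/2$, and implicit constants depend only on
$d,\mu,\lambda,P$. Balls are denoted by $\Bl_R(x)$.

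\subsection{A priori estimate}
Most estimates have some room. We carry them out at the lower index
\[
s_0:=d/2-17/10<s_*,
\]
so that they remain available in Section \ref{s4}. For kinetic functions we use
\[
\|f\|_{Y^\sigma_T}:=\|f(0)\|_{\cB^\sigma}+\|(\partial_t+\cK)f\|_{L^1_T\cB^\sigma},
\qquad
y_j(f):=\|\D_jf(0)\|_{L^2_{x,v}}+\|\D_j(\partial_t+\cK)f\|_{L^1_TL^2_{x,v}}.
\]
We isolate the worst part of the drag by writing $u=q+w$, where
\begin{equation}\label{split}
w:=-(1-\cA)^{-1}\Pi(u,a),\qquad \Pi(u,a):=\sum_{j\ge1}\dot S_{j-1}u\,\D_ja .
\end{equation}
For a regular solution, the quantities
\begin{align*}
\cE_T:={}&\|u\|_{\tL^\infty_TB^{d/2-1}}+\|u\|_{\tL^2_TB^{d/2}}
+\|u\|_{L^1_TB^{d/2+4/5}}+\|\partial_tu\|_{L^1_TB^{d/2-1}}
+\|q\|_{L^1_TB^{d/2+1}}+\|f\|_{Y^{s_0}_T},\\
\mathcal X_T:={}&\cE_T+\|\varrho\|_{\tL^\infty_TB^{d/2}}+\|f\|_{Y^{s_*}_T}
\end{align*}
are finite and continuous in $T$.

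\begin{proposition}\label{p1}
There are $T_0,\delta_*,C_0>0$ such that every regular solution on $[0,T]$ with
$T\le T_0$ and $\mathcal X_T\le\delta_*$ satisfies
$\mathcal X_T\le C_0\mathcal I_0$.
\end{proposition}

The proof occupies the next four subsections.

\subsection{Kinetic estimates}
Put $\theta(t):=1-e^{-t}$ and $\kappa(t):=\int_0^t\theta^2$. On $[0,1]$ we have
$ct^3\le\kappa(t)\le t^3/3$.

\begin{lemma}\label{l1}
Let $f=e^{-t\cK}g$. With time norms taken on $[0,1]$,
\begin{equation}\label{k1}
\|f\|_{L^\infty L^2_{x,v}}+\|D^*f\|_{L^2L^2_{x,v}}
+\|e^{-t\cK}D^*g\|_{L^2L^2_{x,v}}\lesssim\|g\|_{L^2_{x,v}}.
\end{equation}
If the $x$-spectrum of $g$ lies in that of $\D_j$, with $j\ge1$ and $r=2^{-j}$,
then
\begin{equation}\label{k2}
\|e^{ct/r^{2/3}}f\|_{L^\infty L^2_{x,v}}
+r^{-1/2}\|e^{ct/r^{2/3}}(a,b,r\partial_ta)\|_{L^2L^2_x}
\lesssim\|g\|_{L^2_{x,v}}.
\end{equation}
\end{lemma}

\begin{proof}
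We use explicit formulas, which are classical for this operator (see e.g.\
\cite{W}). The Fourier transform in $x$ turns $\cK$ into
$\cK_\xi=i\xi\cdot v+D^*\cdot D$. Differentiation in $t$ shows that, for
$\eta\in\R^d$,
\begin{equation}\label{plane}
e^{-t\cK_\xi}\big(e^{i\eta\cdot v}M^{1/2}\big)
=\exp\Big(-\frac{1-e^{-2t}}2|\eta|^2+\theta^2\eta\cdot\xi-\kappa|\xi|^2\Big)
e^{i(e^{-t}\eta-\theta\xi)\cdot v}M^{1/2}.
\end{equation}
The functions $e^{i\eta\cdot v}M^{1/2}$ span a dense subspace of $L^2_v$.
Completing the square in $\eta$, with $\vartheta=\tanh(t/2)$, we obtain
\[
e^{-t\cK_\xi}=e^{-(t-2\vartheta)|\xi|^2}\,
e^{-i\vartheta\xi\cdot v}\,e^{-t\cK_0}\,e^{-i\vartheta\xi\cdot v}.
\]
Hence $\|e^{-t\cK_\xi}\|\le e^{-ct^3|\xi|^2}\lesssim e^{-ct|\xi|^{2/3}}$, which
gives the first term of \eqref{k2}.

The first two terms of \eqref{k1} follow from
$\frac d{dt}\|f\|^2=-2\|Df\|^2$ and $\|D^*f\|^2=\|Df\|^2+d\|f\|^2$. Since
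$[\cK_\xi,D^*]=D^*+i\xi$, we have
$e^{-t\cK_\xi}D^*=(e^{-t}D^*-i\theta\xi)e^{-t\cK_\xi}$. The third term follows,
because $\int_0^1t^2|\xi|^2e^{-ct^3|\xi|^2}dt\lesssim1$.

The operator $\cK_\xi$ is symmetric for the bilinear pairing in $v$. So
\eqref{plane} and its $\eta$-gradient at $\eta=0$ give
\begin{equation}\label{mom}
(\widehat a,\widehat b)(t,\xi)=e^{-\kappa|\xi|^2}\int
\big(1,\;e^{-t}v-i\theta^2\xi\big)e^{-i\theta\xi\cdot v}M^{1/2}\,
\widehat g(\xi,v)\,dv .
\end{equation}
For $\chi=M^{1/2}$ or $vM^{1/2}$, apply Plancherel's theorem in the direction of
$\xi$ and the Cauchy--Schwarz inequality in the other directions. This gives
\[
\int_\R\Big|\int e^{-i\theta\xi\cdot v}\chi\,\widehat g\,dv\Big|^2d\theta
\lesssim|\xi|^{-1}\|\widehat g(\xi)\|_{L^2_v}^2 .
\]
For $|\xi|\ge1$ we have
$(1+\theta^2|\xi|)e^{-\kappa|\xi|^2}\lesssim e^{-ct|\xi|^{2/3}}$. Since
$d\theta\sim dt$ and $\partial_ta=-\dive b$, the proof of \eqref{k2} is
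complete.
\end{proof}

By Duhamel's formula and Minkowski's inequality, any $f\in Y^\sigma_T$ belongs
to $C([0,T];\cB^\sigma)$ and satisfies
\begin{equation}\label{k3}
\|f\|_{\tL^\infty_T\cB^\sigma}+\|D^*f\|_{\tL^2_T\cB^\sigma}
+\|f\|_{L^1_T\cB^{\sigma+2/3}}+\|(a,b)\|_{\tL^2_TB^{\sigma+1/2}}
+\|(a,b)\|_{L^1_TB^{\sigma+5/6}}\lesssim\|f\|_{Y^\sigma_T}.
\end{equation}
For $-d/2<\sigma\le d/2-1$, \eqref{k3} and the product law \eqref{P1} show that
the source terms in $\eqref{sys}_3$ obey
\begin{equation}\label{k4}
\|u\cdot vM^{1/2}\|_{L^1_T\cB^\sigma}\lesssim T\|u\|_{L^\infty_TB^{d/2-1}},
\qquad
\|u\cdot D^*f\|_{L^1_T\cB^\sigma}\lesssim\|u\|_{L^2_TB^{d/2}}\|f\|_{Y^\sigma_T}.
\end{equation}

\subsection{Velocity estimates}
Let $\mathfrak m_T$ be the supremum over $t\le T$ of the norm of multiplication
by $\varrho(t)$ on $B^{d/2-1}$. By \eqref{P1},
$\mathfrak m_T\lesssim\|\varrho\|_{L^\infty_TB^{d/2}}$. We set
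\[
\zeta:=\log\rho,\qquad\alpha:=(1-\nu\Delta)^{-1}a,\qquad
D_t:=\partial_t+u\cdot\nabla .
\]

\begin{lemma}\label{l2}
There is $\eta_0\in(0,1)$ such that every regular solution with
$T+\mathfrak m_T+\cE_T\le\eta_0$ satisfies
\begin{gather}
\cE_T\lesssim\|u_0\|_{B^{d/2-1}}+\|f_0\|_{\cB^{s_0}}
+T\|P(\rho)-P(1)\|_{L^\infty_TB^{d/2}},\label{v1}\\
\|\alpha\|_{\tL^\infty_TB^{d/2}}+\|D_t(\zeta-\alpha)\|_{L^1_TB^{d/2}}
\lesssim\cE_T.\label{v2}
\end{gather}
If the hypothesis holds for all $T<T^*$ and $1/2\le\rho\le2$, then the regular
solution extends beyond $T^*$.
\end{lemma}

\begin{proof}
The $j$th term of $\Pi(u,a)$ has spectrum in an annulus of size $2^j$. Moreover,
\[
\|\dot S_{j-1}z\|_{L^\infty}\lesssim
\min\{\|z\|_{L^\infty},2^j\|z\|_{B^{d/2-1}}\},\qquad
\partial_t\Pi(u,a)=\Pi(\partial_tu,a)-\Pi(u,\dive b).
\]
By \eqref{k3}, $(a,b)$ is bounded by $C\cE_T$ in
$\tL^\infty_TB^{s_0}\cap\tL^2_TB^{s_0+1/2}$. Therefore
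\begin{equation}\label{w}
\|w\|_{\tL^\infty_TB^{d/2-7/10}}+\|w\|_{\tL^2_TB^{d/2+3/10}}
+\|w\|_{L^1_TB^{d/2+4/5}}+\|\partial_tw\|_{L^1_TB^{d/2-7/10}}\lesssim\cE_T^2 .
\end{equation}
Let $G^\flat:=b-(au-\Pi(u,a))$. Since $s_0+5/6>d/2-1$, \eqref{k3}, \eqref{P3}
and \eqref{k4} yield
\[
\|G^\flat\|_{L^1_TB^{d/2-1}}\lesssim\|f\|_{Y^{s_0}_T}
\lesssim\|f_0\|_{\cB^{s_0}}+(T+\cE_T)\cE_T .
\]
The field $q$ solves
\[
\partial_tq+(1-\cA)q=G^\flat-\nabla P(\rho)-\varrho\,\partial_tq
-\rho(\partial_tw+u\cdot\nabla u).
\]
By \eqref{w} and \eqref{P1}, the last two terms are bounded in $L^1_TB^{d/2-1}$
by $C(\mathfrak m_T+\cE_T)\cE_T$. We apply \eqref{lame} and add \eqref{w}. This
gives \eqref{v1} up to a term $C(T+\mathfrak m_T+\cE_T)\cE_T$, which is
absorbed.

Next, $\partial_ta+\dive b=0$ implies
\[
\dive(b-au)=-(1-\nu\Delta)D_t\alpha-\mathcal C,\qquad
\mathcal C:=\nu\Delta u\cdot\nabla\alpha+2\nu\nabla u:\nabla^2\alpha+a\dive u.
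\]
We have $w=(1-\cA)^{-1}(b-au-G^\flat)$,
$\dive(1-\cA)^{-1}=(1-\nu\Delta)^{-1}\dive$ and $D_t\zeta=-\dive u$. Hence
\[
D_t(\zeta-\alpha)=-\dive q+(1-\nu\Delta)^{-1}(\mathcal C+\dive G^\flat).
\]
Now $u\in L^1_TB^{d/2+4/5}$ and $\alpha\in\tL^\infty_TB^{d/2+3/10}$. In each
product in $\mathcal C$ the two indices add up to $d-19/10>0$. So
$\|\mathcal C\|_{L^1_TB^{d/2-19/10}}\lesssim\cE_T^2$ by \eqref{P1}, and
\eqref{v2} follows.

For the last assertion, \eqref{k4} with $\sigma=d/2-1$ bounds $f$ in
$Y^{d/2-1}_T$ uniformly for $T<T^*$. Then $\Pi(u,a)\in L^2(0,T^*;B^{d/2-1})$, so
$u=q+w\in L^1(0,T^*;B^{d/2+1})$. As $t\to T^*$, $f$ therefore converges in
$\cB^{d/2-1}$, and $u$ converges in $B^{d/2-1}$. By the classical transport
theory \cite[Chapter 3]{BCD}, $\varrho$ converges in $B^{d/2}$. We restart from
the limit by Theorem \ref{tB}(i).
\end{proof}

\subsection{Estimates along trajectories}
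The following lemma is where the exponent $5/3$ comes from.

\begin{lemma}\label{l3}
Let $\gamma:[0,T]\to\R^d$ be absolutely continuous with
$\|\gamma'\|_{L^2}\lesssim1$. Suppose that for all $\tau\in[0,T)$ and
$h\in(0,1]$ there is a function $V_h$, constant on each interval
$\tau+[nh,(n+1)h)$, such that
\begin{equation}\label{step}
\|\gamma'-V_h\|_{L^1(\tau,T)}\lesssim h^{1/2}.
\end{equation}
Then, for every kinetic function $f$ with density $a$, every $j\ge1$ and every
$R\ge2^{-j}$,
\begin{equation}\label{trace}
\int_0^T|\gamma'(t)|\,\|\D_ja(t)\|_{L^2(\Bl_R(\gamma(t)))}\,dt
\lesssim(2^jR)^{1/2}\,2^{-2j/3}\,y_j(f).
\end{equation}
\end{lemma}

\begin{proof}
Let $r=2^{-j}$. By Duhamel's formula we may replace $\D_ja$ by the density
$\tilde a$ of $e^{-(t-\tau)\cK}g$ on $[\tau,T]$, where $g$ is as in \eqref{k2}
and $\|g\|_{L^2}=1$. We must bound the integral by $CR^{1/2}r^{1/6}$. Cut
space-time into boxes $Q=I\times K$, where $I=\tau+[nr,(n+1)r)$ and $K$ runs
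over a grid of cubes of side $R$. Define
\[
\ell_Q:=\int_\tau^T\mathbf 1_Q(t,\gamma(t))\,|\gamma'(t)|\,dt .
\]

\emph{Step 1: few boxes contain much length.} Take any $n$ boxes, and let
$h=r/m$ with $m$ a positive integer. Consider one of the $h$-intervals $H$, say
$H\subset I$, and write $V_h=|V_h|e$ on $H$ with $|e|=1$. Let $n_I$ be the
number of chosen boxes over $I$, and let $E\subset\R$ be the image of their
cubes under $x\mapsto e\cdot x$. Then $|E|\le\sqrt d\,Rn_I$. Since
$|\gamma'|\le e\cdot\gamma'+2|\gamma'-V_h|$, the length that $\gamma$ spends in
the chosen boxes during $H$ is at most
\[
\int_H\mathbf 1_E(e\cdot\gamma)\big(e\cdot\gamma'+2|\gamma'-V_h|\big)dt
\le|E|+2\int_H|\gamma'-V_h|\,dt .
\]
Here we changed variables in the first term. Summing over $H$ and using
\eqref{step}, we see that the $n$ boxes carry a total length
$\lesssim nRm+(r/m)^{1/2}$. With $m=\lceil r^{1/3}(nR)^{-2/3}\rceil$ this is
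$\lesssim nR+(nRr)^{1/3}$. So the $n$th largest of the numbers $\ell_Q$ is at
most
\[
CR+C(Rr)^{1/3}n^{-2/3}.
\]

Let $J_k:=\tau+[kr^{2/3},(k+1)r^{2/3})$, and let $\ell_{Q,k}\le\ell_Q$ be the
part of the length that corresponds to $t\in J_k$. By the Cauchy--Schwarz
inequality, $\sum_Q\ell_{Q,k}\lesssim r^{1/3}$. We separate the boxes with
$\ell_{Q,k}\le2CR$ from the others. As $\sum n^{-4/3}<\infty$ and $r\le R$, we
get
\begin{equation}\label{len}
\sum_Q\ell_{Q,k}^2\lesssim Rr^{1/3}+(Rr)^{2/3}\lesssim Rr^{1/3}.
\end{equation}

\emph{Step 2: summation.} Let $3K$ be the concentric cube of side $3R$, and let
$A_Q:=\sup_{t\in I}\|\tilde a(t)\|_{L^2(3K)}$. The Sobolev inequality on $I$
gives
\[
A_Q^2\lesssim r^{-1}\|\tilde a\|_{L^2(I\times3K)}^2
+r\|\partial_t\tilde a\|_{L^2(I\times3K)}^2 .
\]
By \eqref{k2}, the sum of $A_Q^2$ over the boxes whose time interval meets
$J_k\cap[\tau,T]$ is $\lesssim e^{-2ck}$. If $\gamma(t)\in K$, then
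$\Bl_R(\gamma(t))\subset3K$. By \eqref{len}, the integral is therefore at most
\[
\sum_k\sum_Q\ell_{Q,k}A_Q\lesssim\sum_ke^{-ck}R^{1/2}r^{1/6}. \qedhere
\]
\end{proof}

To use \eqref{trace}, we introduce norms that follow a curve $\gamma$:
\[
[z]_{j,\gamma}:=\sup_{R\ge2^{-j}}\frac1{2^jR}
\int_0^T\|z(t)\|_{L^2(\Bl_R(\gamma(t)))}dt,\qquad
|z|_\gamma:=\|z\|_{L^1_TB^{d/2}}+\sum_{j\ge1}2^{j(d/2+1)}[\D_jz]_{j,\gamma}.
\]
Clearly $[z]_{j,\gamma}\le\|z\|_{L^1_TL^2}$, so
$|z|_\gamma\lesssim\|z\|_{L^1_TB^{d/2+1}}$. Changing $j$ by a bounded amount
gives an equivalent quantity. Also
$[z(\cdot-x_0)]_{j,\gamma}\le(1+2^j|x_0|)[z]_{j,\gamma}$. Hence
$[\,\cdot\,]_{j,\gamma}$ is stable under convolution with kernels dominated by
\[
\omega_j(x):=2^{jd}(1+2^j|x|)^{-d-2}.
\]
Write $\D_jz$ as its own convolution with a Schwartz kernel at scale $2^{-j}$,
and split the integral into shells of width $2^{-j}$. For $i=0,1$ and
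$R\ge2^{-j}$, this gives
\[
\int_0^T\|\nabla^i\D_jz\|_{L^\infty(\Bl_R(\gamma(t)))}dt
\lesssim2^{ij}R\;2^{j(d/2+1)}[\D_jz]_{j,\gamma}.
\]
We use this with $i=0$ when $2^jR\ge1$, and with $i=1$ on
$\Bl_{2^{-j}}(\gamma(t))$ when $2^jR<1$. The low frequencies are Lipschitz. The
result is
\begin{equation}\label{osc}
\int_0^T\osc_{\Bl_R(\gamma(t))}z(t)\,dt\lesssim R\,|z|_\gamma
\qquad\text{for all }R>0 .
\end{equation}
A \emph{trajectory} of $u\in L^1_TB^{d/2+1}$ is a solution of
$\gamma'=u(t,\gamma)$. Taking the supremum over all trajectories, we define
\[
m_j:=2^{j(d/2+1)}\sup_\gamma[\D_ju]_{j,\gamma},\qquad
\Lambda_T(u):=\|u\|_{L^1_TB^{d/2}}+\sum_{j\ge1}m_j .
\]

\begin{lemma}\label{l4}
Consider a regular solution with $\cE_T\le\eta_0$ and a trajectory $\gamma$ of
$u$. For any $\tilde f\in Y^{s_*}_T$ with density $\tilde a$,
\begin{equation}\label{tr1}
|(1-\cA)^{-1}(\gamma'\tilde a)|_\gamma\lesssim\|\tilde f\|_{Y^{s_*}_T},
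\qquad
|u+(1-\cA)^{-1}(\gamma'a)|_\gamma\lesssim\cE_T .
\end{equation}
Moreover, $\Lambda_T(u)\lesssim\cE_T+\|f\|_{Y^{s_*}_T}$.
\end{lemma}

\begin{proof}
We first check the hypotheses of Lemma \ref{l3}. We have
$\|\gamma'\|_{L^2}\le\|u\|_{L^2_TL^\infty}\lesssim1$. For $z\in\{q,w\}$ and
$k\ge1$, freeze $t\mapsto\dot S_kz(t,\gamma(t))$ at the left end of each
$h$-interval. The resulting step function differs from $z(t,\gamma(t))$ in $L^1$
by at most
\[
\|z-\dot S_kz\|_{L^1_TL^\infty}+h\big(\|\dot S_k\partial_tz\|_{L^1_TL^\infty}
+\|u\|_{L^2_TL^\infty}\|\nabla\dot S_kz\|_{L^2_TL^\infty}\big).
\]
For $z=q$ this is $\lesssim2^{-k}+h2^k$, and we take $2^k\sim h^{-1/2}$. For
$z=w$ it is $\lesssim2^{-4k/5}+h2^{7k/10}$ by \eqref{w}, and the choice
$2^k\sim h^{-2/3}$ gives $Ch^{8/15}$. This proves \eqref{step}.

The operator $(1-\cA)^{-1}$ gains a factor $2^{-2j}$ on the $j$th block. So
\eqref{trace} gives
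\[
2^{j(d/2+1)}[\D_j(1-\cA)^{-1}(\gamma'\tilde a)]_{j,\gamma}
\lesssim2^{j(d/2-1-2/3)}y_j(\tilde f)=2^{js_*}y_j(\tilde f).
\]
The $L^1_TB^{d/2}$ norm is at most
$C\|\gamma'\|_{L^2}\|\tilde a\|_{L^2_TB^{d/2-2}}$. This proves the first bound
in \eqref{tr1}. For the second, write
\[
u+(1-\cA)^{-1}(\gamma'a)=q+(1-\cA)^{-1}(\gamma'a^\ell)
-(1-\cA)^{-1}\sum_{k\ge1}(\dot S_{k-1}u-\gamma')\D_ka .
\]
The first two terms are $O(\cE_T)$ in $L^1_TB^{d/2+1}$. The whole expression is
$O(\cE_T)$ in $L^1_TB^{d/2}$. On $\Bl_R(\gamma(t))$ with $R\ge2^{-k}$, we have
\[
|\dot S_{k-1}u-\gamma'|\le R\|\nabla\dot S_{k-1}u\|_{L^\infty}
+\|u-\dot S_{k-1}u\|_{L^\infty}
\lesssim2^kR\;2^{-4k/5}\|u\|_{B^{d/2+4/5}}.
\]
The $k$th term of the sum has spectrum in an annulus of size $2^k$. It therefore
contributes at most $C\cE_T2^{k(d/2-9/5)}\|\D_ka\|_{L^\infty_TL^2}$. This is
summable because $d/2-9/5<s_0$. All these bounds hold block by block, uniformly
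in $\gamma$, so the estimate of $\Lambda_T(u)$ follows as well.
\end{proof}

\subsection{Density estimates}
The constants in the next lemma do not depend on $\|u\|_{L^1_TB^{d/2+1}}$.

\begin{lemma}\label{l5}
Let $u\in L^1_TB^{d/2+1}$ with $\Lambda_T(u)$ small enough, and let
$z\in L^\infty_TB^{d/2}$ solve $\partial_tz+u\cdot\nabla z=g$. Then
\[
\|z\|_{\tL^\infty_TB^{d/2}}\lesssim\|z(0)\|_{B^{d/2}}+\|g\|_{L^1_TB^{d/2}},
\qquad
\|z\|_{L^\infty_TB^{d/2-1}_\infty}\lesssim\|z(0)\|_{B^{d/2-1}}
+\|g\|_{L^1_TB^{d/2-1}}.
\]
\end{lemma}

\begin{proof}
Let $X(t,y)$ be the flow of $u$ and $\Lambda:=\Lambda_T(u)$. Apply \eqref{osc}
with $\gamma=X(\cdot,y)$ and $R=2|y-y'|$. A continuity argument gives
\begin{equation}\label{bilip}
\int_0^T|u(t,X(t,y))-u(t,X(t,y'))|\,dt\lesssim\Lambda|y-y'|,\qquad
\frac12\le\frac{|X(t,y)-X(t,y')|}{|y-y'|}\le\frac32 .
\end{equation}
So composition with $X(t,\cdot)$ changes $L^2$ norms by bounded factors. It also
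turns a kernel dominated by $\omega_j$ into one dominated by $C\omega_j$. For
$j\ge1$ put
\[
Z_j(y):=\sup_{t\le T}|\D_jz(t,X(t,y))|,\qquad Z_j^*:=\omega_j*Z_j .
\]
We have $\|\D_jz\|_{L^\infty_TL^2}+\|Z_j^*\|_{L^2}\lesssim\|Z_j\|_{L^2}$ and
$|\nabla\D_jz(t,X(t,y))|\lesssim2^jZ_j^*(y)$. The function $Z_j^*$ varies by a
bounded factor on cubes of side $2^{-j}$.

Integrate $D_t\D_jz=\D_jg+[u\cdot\nabla,\D_j]z$ along trajectories, and split
$z=z^\ell+\sum_{k\ge1}\D_kz$. This gives
\begin{equation}\label{Zj}
\|Z_j\|_{L^2}\lesssim\|\D_jz(0)\|_{L^2}+\|\D_jg\|_{L^1_TL^2}
+\|[u\cdot\nabla,\D_j]z^\ell\|_{L^1_TL^2}+\sum_{k\ge1}\mathcal C_{jk},
\end{equation}
where $\mathcal C_{jk}$ is the $L^2_y$ norm of
$\int_0^T|[u\cdot\nabla,\D_j]\D_kz|(t,X(t,y))\,dt$. The classical commutator
estimate \cite[Lemma 2.100]{BCD} shows that the norms of $(Z_j)$ used below are
finite.

If $|j-k|\le4$, let $K_j$ be the kernel of $\D_j$. The commutator equals
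\[
\int K_j(x-x')\,(u(x)-u(x'))\cdot\nabla\D_kz(x')\,dx'.
\]
By \eqref{bilip}, $\mathcal C_{jk}\lesssim\Lambda\|Z_k\|_{L^2}$.

If $|j-k|\ge5$, the commutator is $-\D_j(\tilde u_n\cdot\nabla\D_kz)$, where
$n=\max\{j,k\}$ and $\tilde u_n=\sum_{|l-n|\le2}\D_lu$. Put
\[
W_n(y):=\int_0^T|\tilde u_n(t,X(t,y))|\,dt,\qquad
\tilde m_n:=\sum_{|l-n|\le2}m_l .
\]
Then $\mathcal C_{jk}\lesssim2^k\|W_nZ_k^*\|_{L^2}$. The flow maps a cube $K$ of
side $2^{-k}$ into a ball of radius $C2^{-k}$ around the trajectory of its
centre. Therefore
\[
\|W_n\|_{L^2(K)}\lesssim2^{n-k}2^{-n(d/2+1)}\tilde m_n,\qquad
\sup_KZ_k^*\lesssim2^{kd/2}\|Z_k^*\|_{L^2(K)}.
\]
Summing the squares over a grid of such cubes, we find
\[
\mathcal C_{jk}\lesssim2^{-(n-k)d/2}\,\tilde m_n\|Z_k\|_{L^2}.
\]
Since $\sum\tilde m_n\lesssim\Lambda$ and $d/2-1\ge0$, the two cases give
\[
\sum_j2^{jd/2}\sum_k\mathcal C_{jk}\lesssim\Lambda\sum_k2^{kd/2}\|Z_k\|_{L^2},
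\qquad
\sup_j2^{j(d/2-1)}\sum_k\mathcal C_{jk}
\lesssim\Lambda\sup_k2^{k(d/2-1)}\|Z_k\|_{L^2}.
\]
By \eqref{P1}, the terms of \eqref{Zj} containing $z^\ell$ contribute at most
$C\Lambda\|z\|_{L^\infty_TB^{d/2-1}_\infty}$. The blocks $\D_jz$ with $j\le0$
are estimated by integrating the equation in time. By \eqref{P2}, the term
$u\cdot\nabla z$ contributes the same amount there. For small $\Lambda$ all
these terms are absorbed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
For small $T_0$ and $\delta_*$, Lemmas \ref{l2} and \ref{l4} apply, and
$\Lambda_T(u)\lesssim\delta_*$. Lemma \ref{l5} with $z=\zeta-\alpha$, \eqref{v2}
and the composition estimate give
$\|\varrho\|_{\tL^\infty_TB^{d/2}}\lesssim\mathcal I_0+\cE_T$. By \eqref{v1},
$\cE_T\lesssim\mathcal I_0+T\|\varrho\|_{L^\infty_TB^{d/2}}$. By \eqref{k4},
$\|f\|_{Y^{s_*}_T}\lesssim\mathcal I_0+T\cE_T$. It remains to take $T_0$ small.
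\end{proof}

\subsection{Stability and uniqueness}
The next lemma concerns the fluid equations with a general force. It will also
be used in Section \ref{s4}. We write $\delta z:=z_1-z_2$ and
\[
W(t):=\|\delta u\|_{\tL^\infty_tB^{d/2-2}_\infty}
+\|\delta u\|_{\tL^1_tB^{d/2}_\infty}
+\|\partial_t\delta u\|_{\tL^1_tB^{d/2-2}_\infty}.
\]

\begin{lemma}\label{l6}
For each $N\ge1$ there are $\eta(N),C_N>0$ with the following property. For
$i=1,2$, let $(\rho_i,u_i)$ solve $\eqref{sys}_{1,2}$ with a force $G_i$ in
place of $b-au$. Assume that $u_1(0)=u_2(0)$, $1/2\le\rho_i\le2$,
$u_1\in L^1_TB^{d/2+1}$, $\|\varrho_2\|_{L^\infty_TB^{d/2}}\le N$ and
\[
T+\|\varrho_1\|_{\tL^\infty_TB^{d/2}}+\Lambda_T(u_1)
+\sum_{i=1}^2\big(\|u_i\|_{\tL^2_TB^{d/2}\cap L^1_TB^{d/2+4/5}}
+\|\partial_tu_i\|_{L^1_TB^{d/2-1}}\big)\le\eta(N).
\]
Suppose that, for some $\dd\in(0,1/2]$ and all $t\le T$,
\[
\|\delta\zeta(0)\|_{B^{d/2-1}}\le\dd,\qquad
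\|\delta G\|_{L^1_tB^{d/2-2}}\le\dd+\eta(N)\|\delta u\|_{L^1_tB^{d/2-1/5}}.
\]
Then
\[
W(T)+\|\delta u\|_{L^1_TB^{d/2}}+\|\delta\varrho\|_{L^\infty_TB^{d/2-1}_\infty}
\le C_N\dd^{19/20}.
\]
\end{lemma}

\begin{proof}
With $\dot u_2:=\partial_tu_2+u_2\cdot\nabla u_2$, the differences satisfy
\begin{align*}
\partial_t\delta\zeta+u_1\cdot\nabla\delta\zeta
&=-\dive\delta u-\delta u\cdot\nabla\zeta_2,\\
\partial_t\delta u+(1-\cA)\delta u
&=\delta G-\varrho_1\partial_t\delta u
-\rho_1(u_1\cdot\nabla\delta u+\delta u\cdot\nabla u_2)
-\delta\rho\,\dot u_2-\nabla\delta P .
\end{align*}
Both $\delta\rho$ and $\delta P$ equal $\delta\zeta$ times the sum of a constant
and a function of norm at most $C_N$ in $B^{d/2}$. By Lemma \ref{l5},
\eqref{P1} and \eqref{P2},
\[
\|(\delta\rho,\delta P)(t)\|_{B^{d/2-1}_\infty}
\le C_N\big(\dd+\|\delta u\|_{L^1_tB^{d/2}}\big).
\]
Choose $n=\lceil\frac54\log_2(1/\dd)\rceil$ and split the frequencies at $2^n$.
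The bound in $L^1_TB^{d/2+4/5}$ gives
$\|\delta u\|_{L^1_tB^{d/2}}\lesssim nW(t)+\dd$.

The quantity $W(t)$ controls $\delta u$ in $\tL^2_tB^{d/2-1}_\infty$ and in
$L^1_tB^{d/2-1/5}$. By \eqref{P2}, the first three terms on the right of the
velocity equation are bounded in $\tL^1_tB^{d/2-2}_\infty$ by
$C\dd+C\eta(N)W(t)$. Applying \eqref{lame} and absorbing, we obtain
\[
W(t)\le C\dd+C_N\int_0^t\big(1+\|\dot u_2\|_{B^{d/2-1}}\big)(\dd+nW)\,d\tau .
\]
Here $C_N$ does not depend on $\eta(N)$, and
$\int_0^T(1+\|\dot u_2\|_{B^{d/2-1}})\,d\tau\lesssim\eta(N)$. Gronwall's lemma
gives $W(T)\le C_N\dd\,e^{C_N\eta(N)n}$. This is at most $C_N\dd^{39/40}$ if
$\eta(N)$ is small. The other two bounds lose only a factor $n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
\emph{Step 1: approximation.} Let $f_0^n$ be the convolution of $f_0$ in $x$
with a Gaussian of variance $1/n$. Then $M+M^{1/2}f_0^n\ge0$,
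$f_0^n\in\cB^{d/2-1}$, $\|f^n_0\|_{\cB^{s_*}}\le\|f_0\|_{\cB^{s_*}}$, and
$f_0^n\to f_0$ in $\cB^{s_*}$. Theorem \ref{tB}(i) gives a regular solution with
data $(\varrho_0,u_0,f_0^n)$. If $\delta_0$ is small, we combine Proposition
\ref{p1}, a continuity argument and the last assertion of Lemma \ref{l2}. They
show that this solution exists on $[0,T_0]$. Together with Lemma \ref{l4}, they
give $\mathcal X_{T_0}+\Lambda_{T_0}(u^n)\lesssim\mathcal I_0$.

\emph{Step 2: convergence.} Let solution $1$ be one of these approximations. Let
solution $2$ be any strong solution with the same fluid data. Then
\[
(\partial_t+\cK)\delta f=\delta u\cdot vM^{1/2}
+D^*\cdot(\delta u\,f_2+u_1\delta f).
\]
Put $s_1:=d/2-19/10>-d/2$. By \eqref{P1}, both $B^{d/2-1/5}\cdot\cB^{s_0}$ and
$B^{d/2}\cdot\cB^{s_1}$ are contained in $\cB^{s_1}$. Duhamel's formula and
\eqref{k1} give
\[
\|\delta f\|_{L^2_t\cB^{s_1}}\lesssim\|\delta f_0\|_{\cB^{s_1}}
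+\big(1+\|f_2\|_{L^\infty_t\cB^{s_0}}\big)\|\delta u\|_{L^1_tB^{d/2-1/5}}
+\|u_1\|_{L^2_tB^{d/2}}\|\delta f\|_{L^2_t\cB^{s_1}}.
\]
The last term is absorbed. The difference of the forces is
$\delta G=\delta b-u_1\delta a-a_2\delta u$. If
$\|f_2\|_{L^\infty_T\cB^{s_0}}\le1$, it follows that
\[
\|\delta G\|_{L^1_tB^{s_1}}\lesssim\|\delta f_0\|_{\cB^{s_1}}
+\big(T^{1/2}+\|u_1\|_{L^2_TB^{d/2}}+\|f_2\|_{L^\infty_T\cB^{s_0}}\big)
\|\delta u\|_{L^1_tB^{d/2-1/5}}.
\]
Note that $s_1>d/2-2$. After decreasing $T_0$ and $\delta_0$, Lemma \ref{l6}
therefore applies with $N=1$ and $\dd=C\|\delta f_0\|_{\cB^{s_*}}$, provided
that solution $2$ is small in the norms involved.

In particular, the approximations form a Cauchy sequence in the norms of Lemma
\ref{l6}, and $(f^n)$ is Cauchy in $L^2_{T_0}\cB^{s_1}$. The product estimates
just used allow us to pass to the limit in each term of \eqref{sys}. The blocks
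of $(\varrho^n,u^n)$ converge in $C([0,T_0];L^2)$, and those of $\partial_tu^n$
converge in $L^1_{T_0}L^2$. By Fatou's lemma the limit inherits the bounds on
$\varrho$, $u$ and $\partial_tu$. It also inherits those on $f$ in
$\tL^\infty_{T_0}\cB^{s_*}$ and on $D^*f$ in $\tL^2_{T_0}\cB^{s_*}$. The
equation then gives $\|f\|_{Y^{s_*}_{T_0}}\lesssim\mathcal I_0$. Continuity in
time follows from continuity of the blocks and the $\tL^\infty$ bounds. We have
obtained a strong solution on $[0,T_0]$ with $F\ge0$.

\emph{Step 3: extension.} Since $s_*+2/3=d/2-1$, \eqref{k3} gives
$\|f\|_{L^1_{T_0}\cB^{d/2-1}}\lesssim\mathcal I_0$. So
$\|f(t_0)\|_{\cB^{d/2-1}}\lesssim\mathcal I_0/T_0$ for some $t_0\in(0,T_0)$. For
small $\delta_0$, Theorem \ref{tB}(ii) continues the solution from $t_0$ to all
later times and yields \eqref{main}.

\emph{Step 4: uniqueness.} Suppose that another strong solution agrees with ours
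on $[0,t_1]$, where $t_1\ge0$. By \eqref{main}, the common value at $t_1$ has
size at most $C\delta_0$. Decreasing $\delta_0$, we can repeat Step 1 from
$t_1$. On a short interval $[t_1,t_1+T]$ both solutions are small in the sense
of Step 2: the supremum norms by continuity, and the time integrals by dominated
convergence. Both are therefore the limit of the same approximations on that
interval. A connectedness argument concludes the proof.
\end{proof}

\section{Norm inflation}\label{s4}

Let $d\ge3$ and $N\ge1$. We may assume $s_0\le s<s_*$. We shall choose, in this
order, a small $\epsilon_0$, a large $L$, a large $K$, a small $\epsilon$ and a
small $r$. Constants $c,C$ and implicit constants do not depend on these
parameters or on $N$. Constants $C'$ may depend on everything except $r$. We
set $T:=r^{2/3}$.

\subsection{Construction of the data}
Fix a radial $\chi\in C_c^\infty(\Bl_2(0))$ with $0\le\chi\le1$ and $\chi=1$ on
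$\Bl_1(0)$. Consider the pressureless system
\[
\partial_t\tilde\rho+\dive(\tilde\rho\tilde u)=0,\qquad
\tilde\rho(\partial_t\tilde u+\tilde u\cdot\nabla\tilde u)=\cA\tilde u,\qquad
(\tilde\rho,\tilde u)|_{t=0}=(1,\epsilon\chi e_1).
\]
Fix a large $k$. The usual energy method gives a time $t_*\in(0,1]$, independent
of $\epsilon\le1$, and a unique solution with
$\|(\tilde\rho-1,\tilde u)\|_{C^1([0,t_*];H^k)}\le C\epsilon$. Let
$l:=(T/t_*)^{1/2}$ and $U:=\epsilon/l$, so that $UT\sim\epsilon r^{1/3}$. Define
\[
(\bar\rho,\bar u)(t,x):=(\tilde\rho,\,l^{-1}\tilde u)(t/l^2,x/l),
\qquad 0\le t\le T.
\]
This flow is symmetric under $(x_1,x')\mapsto(x_1,-x')$. Its trajectory from the
origin is therefore of the form $\bar p(t)e_1$. Decreasing $t_*$ independently
of $\epsilon$, we have
\begin{equation}\label{speed}
U/2\le\bar p'\le2U\quad\text{on }[0,T].
\end{equation}
By scaling, $\|\bar u\|_{L^1_TB^{d/2+1}}$ and all the norms of
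$(\bar\rho-1,\bar u)$ that occur in Lemma \ref{l6} are $O(\epsilon)$. The pair
$(\bar\rho,\bar u)$ solves $\eqref{sys}_{1,2}$ with the force
$\bar G=\bar u+\nabla P(\bar\rho)$. As $d/2-7/5>0$, scaling also gives
\begin{equation}\label{Gbar}
\|\bar G\|_{L^1_TB^{d/2-2}}\lesssim\|\bar G\|_{L^1_T\dot B^{d/2-7/5}_{2,1}}
\lesssim Tl^{2/5}\lesssim r^{4/5}.
\end{equation}

Let $\mathcal G_\sigma(x):=(2\pi\sigma)^{-d/2}e^{-|x|^2/(2\sigma)}$ and
$A:=Kr^{d-2}/(UT)$. Our data are
\begin{equation}\label{data}
\zeta_0:=\epsilon_0\chi(x/r),\quad u_0:=\bar u(0),\quad
f_0:=AM^{1/2}\int_0^T\mathcal G_{r^2}\big(x+\theta(\tau)v-\bar p(\tau)e_1\big)\,
\bar p'(\tau)\,d\tau,
\end{equation}
with $\rho_0=e^{\zeta_0}$. They are Schwartz perturbations, and $f_0\ge0$. By
scaling,
\[
\|\varrho_0\|_{B^{d/2}}\lesssim\epsilon_0,\qquad
\|\zeta_0\|_{B^{d/2-1}}\lesssim r,\qquad\|u_0\|_{B^{d/2-1}}\lesssim\epsilon .
\]

\begin{lemma}\label{l7}
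For $\sigma>d/2-5/2$ and small $r$,
\[
\|f_0\|_{\cB^\sigma}\le C_\sigma K\epsilon^{-1/2}r^{s_*-\sigma},\qquad
\|f_0\|_{\cB^{d/2-5/2}}\le r^{4/5},\qquad
\|\partial_1f_0\|_{\cB^{d/2-5/2}}\le C'r^{1/6}.
\]
\end{lemma}

\begin{proof}
Let $c_v(\tau):=\bar p(\tau)e_1-\theta(\tau)v$. For $|\omega|\le1$ put
$h_\omega:=\int_0^T\mathcal G_{r^2}(x-c_v(\tau))\,\omega(\tau)\,d\tau$.
Plancherel's theorem and two integrations by parts in $\xi$ give
\[
\|\D_jh_\omega(\cdot,v)\|_{L^2_x}^2\lesssim2^{jd}e^{-c4^jr^2}
\int_0^T\!\!\int_0^T\frac{d\tau\,d\tau'}{(1+2^j|c_v(\tau)-c_v(\tau')|)^2}.
\]
If $|v|\le U/4$, then $|c_v(\tau)-c_v(\tau')|\ge U|\tau-\tau'|/4$ by
\eqref{speed}, and the double integral is $\lesssim2^{-j}T/U$. If $|v|>U/4$, we
bound it by $T^2$. The Maxwellian then supplies a factor $e^{-cU^2}$, which is
smaller than any power of $r$. Hence
\begin{equation}\label{tube}
\|(1+|v|)M^{1/2}\D_jh_\omega\|_{L^2_{x,v}}
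\lesssim(T/U)^{1/2}\,2^{j(d-1)/2}e^{-c4^jr^2}.
\end{equation}
We have $f_0=2AUM^{1/2}h_{\bar p'/(2U)}$ and
$A(UT)^{1/2}\sim K\epsilon^{-1/2}r^{d-13/6}$. Since $d\ge3$, we have
$\sigma>-(d-1)/2$, and summing over $j$ proves the first bound. The second
follows from the first with $\sigma=d/2-5/2+1/60$.

For the third, differentiate $\mathcal G_{r^2}(x-c_v(\tau))$ in $\tau$ and
integrate. This gives
\[
\partial_1f_0=AM^{1/2}\big(\mathcal G_{r^2}(x)-\mathcal G_{r^2}(x-c_v(T))
+v\cdot\nabla_xh_{\theta'}\big).
\]
In $\cB^{d/2-5/2}$ the first two terms are $\lesssim Ar^{5/2-d}\le C'r^{1/6}$.
By \eqref{tube}, the last one is at most $C'U^{-1}r^{-1/6}\le C'r^{1/6}$.
\end{proof}

Thus, for small $\epsilon_0,\epsilon,r$, the data have size at most $1/N$ in the
norm of Theorem \ref{t2}, and $T\le1/N$. We argue by contradiction and assume
that the regular solution satisfies
\begin{equation}\label{contra}
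\|\varrho(t)\|_{B^{d/2}}\le N\quad\text{for all $t\le T$ in its lifespan}.
\end{equation}
Let $X$ be the flow of $u$. By uniqueness the solution is symmetric under
$(x',v')\mapsto(-x',-v')$. So $X(t,0)=p(t)e_1$ for a scalar function $p$.

\subsection{Estimates of the solution}

\begin{lemma}\label{l8}
The solution exists on $[0,T]$, and it satisfies $1/2\le\rho\le2$ and
\[
\cE_T\lesssim\epsilon,\qquad
\sup_{t,y}|\zeta(t,X(t,y))-\zeta_0(y)|\le\epsilon_0/4,\qquad
\|p'-\bar p'\|_{L^1(0,T)}\le r^{3/4}.
\]
\end{lemma}

\begin{proof}
Suppose that $|\zeta|\le2\epsilon_0$ and $\cE_t\le\eta_0/2$ up to time $t$. By
\eqref{P4} and \eqref{contra}, $\mathfrak m_t\le C\epsilon_0^{1/d}N\le\eta_0/4$
for small $\epsilon_0$. By \eqref{v1} and Lemma \ref{l7},
\[
\cE_t\lesssim\epsilon+C'r^{1/30}+C'T\lesssim\epsilon .
\]
Since $B^{d/2}\subset L^\infty$, \eqref{v2} shows that $\zeta$ changes by at
most $C\epsilon\le\epsilon_0/4$ along trajectories. Both suppositions are thus
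improved. A continuity argument and Lemma \ref{l2} give everything but the last
bound.

By \eqref{k4}, the linear equation $\eqref{sys}_3$ is solved by contraction in
$Y^\sigma_T$ for $\sigma=d/2-5/2>-d/2$ and for $\sigma=d/2-1$. Write
$f=f_1+f_2$, where $f_1$ has datum $f_0$ and no source $u\cdot vM^{1/2}$, and
$f_2$ has zero datum. Then $\|f_1\|_{Y_T^{d/2-5/2}}\lesssim r^{4/5}$ and
$\|f_2\|_{Y_T^{d/2-1}}\lesssim T$. By \eqref{k3} and \eqref{P1},
\[
\|b-au\|_{L^1_TB^{d/2-2}}\lesssim\|(a,b)\|_{L^2_TB^{d/2-2}}
\lesssim r^{4/5}+T^{3/2}\lesssim r^{4/5}.
\]
Recall \eqref{Gbar}. For small $\epsilon$ we may apply Lemma \ref{l6} to
$(\bar\rho,\bar u)$ and $(\rho,u)$ with $\dd=Cr^{4/5}$. It gives
$\|u-\bar u\|_{L^1_TL^\infty}\le C'r^{19/25}$. Finally,
\[
\|p'-\bar p'\|_{L^1}\le\|u-\bar u\|_{L^1_TL^\infty}
+\|\nabla\bar u\|_{L^1_TL^\infty}\|p-\bar p\|_{L^\infty}.
\]
The last term is absorbed, and $19/25>3/4$.
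\end{proof}

\begin{lemma}\label{l9}
If $K$ is large in terms of $L$, and $\epsilon$ and $r$ are small, then
$|X(t,re_2)-X(t,0)|>Lr$ for some $t\le T$.
\end{lemma}

\begin{proof}
\emph{Step 1: the leading part of $u$.} Let $a_{\rm lin}$ be the density of
$e^{-t\cK}f_0$, and let $\Phi:=(1-\mu\Delta)^{-1}a_{\rm lin}$. By Lemma \ref{l7}
and \eqref{k4},
\[
\|f\|_{Y^{s_*}_T}\lesssim K\epsilon^{-1/2},\qquad
\|f-e^{-t\cK}f_0\|_{Y^{s_*}_T}\lesssim K\epsilon^{1/2}.
\]
Next, we have
\[
(1-\cA)^{-1}(a_{\rm lin}e_1)
=\Phi e_1+(\nu-\mu)\nabla(1-\nu\Delta)^{-1}\partial_1\Phi .
\]
By \eqref{k3} and Lemma \ref{l7},
\begin{equation}\label{long}
\|p'\partial_1\Phi\|_{L^1_TB^{d/2}}
\lesssim\|p'\|_{L^2}\|\partial_1a_{\rm lin}\|_{L^2_TB^{d/2-2}}\le C'r^{1/6}.
\end{equation}
Applying \eqref{tr1} to $\gamma=pe_1$ and $\tilde f=f-e^{-t\cK}f_0$, we conclude
that
\begin{equation}\label{lead}
u=-p'\Phi e_1+\mathcal R,\qquad|\mathcal R|_\gamma\lesssim K\epsilon^{1/2}.
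\end{equation}

\emph{Step 2: the shear.} Formula \eqref{mom} gives
\[
\Phi(t,x)=A\int_0^T\!\!\int_0^\infty e^{-\tau'}\,
\mathcal G_{\sigma(t,\tau)+2\mu\tau'}\big(x-\bar p(\tau)e_1\big)\,d\tau'\,
\bar p'(\tau)\,d\tau,
\]
where $\sigma(t,\tau):=r^2+2\kappa(t)+(\theta(t)-\theta(\tau))^2$. For
$x'\in\R^{d-1}$ with $r/2\le|x'|\le2r$, put
\[
\mathcal D(t,x'):=\Phi(t,(p(t),0))-\Phi(t,(p(t),x')).
\]
Each Gaussian contributes a nonnegative amount to $\mathcal D$. Moreover,
$\|\nabla\Phi\|_{L^\infty}\lesssim\|f_0\|_{\cB^{d/2-1}}\le C'r^{-2/3}$. Thus
$0\le\mathcal D\le C'r^{1/3}$.

Let $t\in[T/4,3T/4]$. Keep only $\tau'\le r^2$ and those $\tau$ for which
$|\bar p(\tau)-p(t)|\le r$. By Lemma \ref{l8},
$|p(t)-\bar p(t)|\le r^{3/4}\le Ur$. So \eqref{speed} shows that these $\tau$
satisfy $|\tau-t|\le4r$, and that they have measure $2r$ for $\bar p'\,d\tau$.
Since $\kappa(t)\le r^2/3$, the corresponding variances lie between $r^2$ and
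$Cr^2$. Each of these Gaussians contributes at least $cr^{-d}$. Therefore
\begin{equation}\label{shear}
\mathcal D(t,x')\ge cAr^{3-d}=\frac{cKr}{UT}\qquad\text{for }T/4\le t\le3T/4 .
\end{equation}

\emph{Step 3: separation.} Write $X(t,re_2)-X(t,0)=(Z_1(t),Z'(t))$, and suppose
that this vector has length at most $Lr$ on $[0,T]$. By \eqref{lead} and
\eqref{osc},
\[
(Z_1,Z')(t)=re_2+e_1\int_0^tp'\big[\Phi(\tau,(p,0))
-\Phi(\tau,(p+Z_1,Z'))\big]d\tau+O(K\epsilon^{1/2}Lr).
\]
Choose $\epsilon$ so that the error is at most $r/2$. Then $r/2\le|Z'|\le2r$. By
\eqref{long}, dropping $Z_1$ from the argument of $\Phi$ costs at most
$C'r^{7/6}$. By Lemma \ref{l8}, replacing $p'$ by $\bar p'$ then costs at most
$C'r^{3/4+1/3}$. For small $r$, \eqref{speed} and \eqref{shear} give
\[
Z_1(T)\ge\int_0^T\bar p'(t)\,\mathcal D(t,Z'(t))\,dt-r\ge(cK/4-1)r .
\]
This exceeds $Lr$ when $K$ is large, a contradiction.
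\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
Take the time $t$ given by Lemma \ref{l9}. Let
$\Omega_1:=X(t,\overline{\Bl_r(0)})$ and $\Omega_2:=X(t,\Bl_{2r}(0))$. By Lemma
\ref{l8}, $\zeta(t)\ge3\epsilon_0/4$ on $\Omega_1$ and $\zeta(t)\le\epsilon_0/4$
outside $\Omega_2$. Conservation of mass gives $|\Omega_2|\lesssim r^d$.

The set $\Omega_1$ is connected and has diameter greater than $Lr$. So it meets
every member of a family of parallel hyperplanes that fills a slab of width
$Lr$. At least half of these hyperplanes meet $\Omega_2$ in a set of measure at
most $Cr^{d-1}$. Each such hyperplane $H$ contains two points, at distance at
most $Cr$, where the values of $\zeta(t)$ differ by at least $\epsilon_0/2$.
Morrey's inequality in dimension $d-1$ with exponent $d$ gives
$\epsilon_0^d\lesssim r\int_H|\nabla\zeta(t)|^d$. We integrate across the slab
and use $\dot B^{d/2-1}_{2,1}\subset L^d$:
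\[
L\epsilon_0^d\lesssim\|\nabla\zeta(t)\|_{L^d}^d
\lesssim\|\varrho(t)\|_{B^{d/2}}^d\le N^d .
\]
This is impossible if $L$ was chosen large in terms of $N/\epsilon_0$. Hence
\eqref{contra} fails.
\end{proof}

\appendix
\section{Besov spaces and product estimates}\label{aA}

We follow \cite[Chapter 2]{BCD}. The block $\D_j$ has spectrum in
$\{\frac342^j\le|\xi|\le\frac832^j\}$ and acts only on $x$. We write
$\dot S_j:=\sum_{k<j}\D_k$ and $z^\ell:=\dot S_1z$. The space $B^\sigma_\infty$
is defined by \eqref{norm} with the second sum replaced by a supremum. In the
Chemin--Lerner spaces $\tL^q_T$, the time norm is taken on each block before
summation.

Let $\sigma_1,\sigma_2\le d/2$. The homogeneous product laws, applied to the low
and high frequencies of each factor, give
\begin{align}
\|z_1z_2\|_{B^{\sigma_1+\sigma_2-d/2}}
&\lesssim\|z_1\|_{B^{\sigma_1}}\|z_2\|_{B^{\sigma_2}}
&&\text{if }\sigma_1+\sigma_2>0,\label{P1}\\
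\|z_1z_2\|_{B^{\sigma_1+\sigma_2-d/2}_\infty}
&\lesssim\|z_1\|_{B^{\sigma_1}}\|z_2\|_{B^{\sigma_2}_\infty}
&&\text{if }\sigma_1+\sigma_2\ge0,\ \sigma_2<d/2.\label{P2}
\end{align}
They remain true when one factor is $L^2_v$-valued. They also hold in
Chemin--Lerner spaces, with H\"older's rule for the time exponents. If $Q$ is
smooth near the closure of the range of $z$ and $Q(0)=0$, then
$\|Q(z)\|_{B^{d/2}}\le C(\|z\|_{B^{d/2}})\|z\|_{B^{d/2}}$. The same holds in
$\tL^\infty_TB^{d/2}$.

We have $ua-\Pi(u,a)=ua^\ell+\sum_{1\le j\le k+1}\D_ku\,\D_ja$. Apply the
standard paraproduct and remainder estimates to the sum, with
$u\in\dot B^{d/2+7/10}_{2,1}$ and the high frequencies of $a$ in
$\dot B^{s_0}_{2,1}$. The indices add up to $d-1>0$, so
\begin{equation}\label{P3}
\|ua-\Pi(u,a)\|_{B^{d/2-1}}\lesssim\|u\|_{B^{d/2+4/5}}\|a\|_{B^{s_0}}.
\end{equation}

For $d\ge3$ we also have
\begin{equation}\label{P4}
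\|\varrho z\|_{B^{d/2-1}}\lesssim\|\varrho\|_{L^\infty}^{1/d}
\|\varrho\|_{B^{d/2}}^{1-1/d}\|z\|_{B^{d/2-1}}.
\end{equation}
Indeed, as $d/2-1>0$, two of the three terms in Bony's decomposition are bounded
by $C\|\varrho\|_{L^\infty}\|z\|_{B^{d/2-1}}$. For the third,
$\sum_j\dot S_{j-1}z\,\D_j\varrho$, use H\"older's inequality with
\[
\|\dot S_{j-1}z\|_{L^{2d}}\lesssim\sum_{k<j}2^{k(d-1)/2}\|\D_kz\|_{L^2},\qquad
\|\D_j\varrho\|_{L^{2d/(d-1)}}\lesssim2^{-j(d-1)/2}
\|\varrho\|_{L^\infty}^{1/d}\|\varrho\|_{B^{d/2}}^{1-1/d}.
\]

Finally, the symbol of $1-\cA$ is symmetric and comparable to $1+|\xi|^2$. So a
solution of $\partial_tz+(1-\cA)z=g$ satisfies, for every $j$,
\begin{equation}\label{lame}
\|\D_jz\|_{L^\infty_TL^2}+(1+4^j)\|\D_jz\|_{L^1_TL^2}
+\|\partial_t\D_jz\|_{L^1_TL^2}
\lesssim\|\D_jz(0)\|_{L^2}+\|\D_jg\|_{L^1_TL^2}.
\end{equation}

\section{Solutions with regular kinetic data}\label{aB}

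The following statement is contained in Theorems B.1 and 2.1 of Li and Shou
\cite{LS}.

\begin{theorem}\label{tB}
Let $d\ge2$, $\varrho_0\in B^{d/2}$, $u_0\in B^{d/2-1}$ and
$f_0\in\cB^{d/2-1}$, with $\inf(1+\varrho_0)>0$ and $M+M^{1/2}f_0\ge0$.
\begin{enumerate}
\item[(i)] For some $T>0$, \eqref{sys} has a unique solution with
$\varrho\in C([0,T];B^{d/2})$, $u\in C([0,T];B^{d/2-1})\cap L^1_TB^{d/2+1}$,
$f\in L^\infty_T\cB^{d/2-1}$ and $D^*f\in L^2_T\cB^{d/2-1}$. It satisfies
$\inf\rho>0$ and $F\ge0$.
\item[(ii)] If
$\mathcal J_0:=\|\varrho_0\|_{B^{d/2}}+\|u_0\|_{B^{d/2-1}}+\|f_0\|_{\cB^{d/2-1}}$
is small enough, this solution is global and
\[
\sup_{t\ge0}\big(\|\varrho(t)\|_{B^{d/2}}+\|u(t)\|_{B^{d/2-1}}
+\|f(t)\|_{\cB^{d/2-1}}\big)
+\|u\|_{L^1(\R_+;\dot B^{d/2+1}_{2,1})}\le C\mathcal J_0 .
\]
\end{enumerate}
\end{theorem}

In \cite{LS} the condition on $D^*f$ is expressed through the microscopic part
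of $f$. On bounded time intervals the two conditions are equivalent. For these
solutions, the equations and \eqref{P1} give $\partial_tu\in L^1_TB^{d/2-1}$ and
$f\in Y^{d/2-1}_T$. Hence $u\in\tL^\infty_TB^{d/2-1}\cap\tL^2_TB^{d/2}$, and the
classical transport estimate gives $\varrho\in\tL^\infty_TB^{d/2}$. They are
therefore regular solutions in the sense of Section \ref{s2}.

\end{document}
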